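\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
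\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tk}{\widetilde{\mathfrak k}}
\newcommand{\tp}{\widetilde{\mathfrak p}}
\newcommand{\tH}{\widetilde H}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Automorphisms of the first kind and $\mathrm{i}$quantum groups]{Automorphisms of the first kind and\\ Kac--Moody $\mathrm{i}$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 17B67.}
\keywords{Quantum symmetric pairs, iquantum groups, Kac--Moody algebras, coideal subalgebras}

\begin{abstract}
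Quantum symmetric pairs of Kac--Moody type have been constructed for involutions of the second kind. We prove that they do not exist for involutions of the first kind. More generally, let a finite group act faithfully on an indecomposable symmetrizable Kac--Moody algebra, with infinite-dimensional fixed point subalgebra $\fk$. Then $U(\fk)$ has a deformation with a quasi-coaction of the Drinfeld--Jimbo quantum group if and only if the group is trivial or is generated by an involution of the second kind. We also determine exactly which of these subalgebras are quantized by coideal subalgebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be the derived algebra of an indecomposable symmetrizable Kac--Moody algebra of affine or indefinite type, and let $\U$ be its Drinfeld--Jimbo quantum group. In this paper we decide, for every finite group $\Gamma$ of automorphisms of $\g$ with $\dim\g^\Gamma=\infty$, whether the pair $(\g,\g^\Gamma)$ can be quantized compatibly with $\U$. In particular, we settle the existence problem for quantum symmetric pairs of the first kind, in the negative.
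\vspace{2mm}

For a finite-dimensional semisimple Lie algebra, Letzter \cite{Let99,Let02} attached a coideal subalgebra of the quantum group to every conjugacy class of involutions. These algebras are now known as iquantum groups. In infinite type, an involution is of the \emph{first kind} if it preserves the two conjugacy classes of Borel subalgebras, and of the \emph{second kind} if it exchanges them \cite{KW92}. Kolb \cite{Ko14} extended Letzter's construction to the second kind, and Regelskis and Vlaar \cite{RV21} studied the larger class of pseudo-involutions, again of the second kind.

These constructions leave out many familiar symmetric pairs. The embedding $\widehat{\mathfrak{so}}_n\subset\widehat{\mathfrak{sl}}_n$, the embedding $A_{n}^{(2)}\subset A_{n}^{(1)}$, and the fixed point subalgebra of any diagram involution are all of the first kind.

For one involution in one position, it is easy to test whether the fixed point subalgebra is coisotropic for the standard cobracket. A negative answer proves little, however. Already in finite type most involutions fail this test, and a suitable conjugate has to be chosen; see \cite{FL04,DNTY23}. Moreover, a quantization need not be a subalgebra of $\U$. It may be an algebra with a coaction which is coassociative only up to conjugation, as in the work of Enriquez \cite{En07} and of De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY23}. A nonexistence theorem should exclude all of these.
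\vspace{2mm}

Our main result, Theorem~\ref{thm:main}, states that the following conditions are equivalent when $\fk=\g^\Gamma$ is infinite-dimensional:
\begin{itemize}
\item $\Gamma$ is trivial or is generated by an involution of the second kind;
\item $U(\fk)$ deforms to a coideal subalgebra of $\U$, after conjugating the coproduct;
\item some deformation of $U(\fk)$ carries a quasi-coaction of $\U$.
\end{itemize}
Thus neither involutions of the first kind nor automorphisms of finite order greater than two give rise to iquantum groups. For the coproduct of $\U$ itself, we show in Theorem~\ref{thm:strict} that the only nontrivial groups which occur are generated by the involutions $\theta(X,\tau)$ of \cite{Ko14}, up to rescaling the Chevalley generators. In affine type the argument needs no group. It excludes, for instance, all affinizations of proper nonzero semisimple subalgebras; see Theorem~\ref{thm:affine}.

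The obstruction appears at first order in the deformation parameter. It is a class in $H^1(\fk,\Lambda^2(\g/\fk))$, familiar from Drinfeld's theory of Poisson homogeneous spaces \cite{Dr93}. We detect it on root vectors of large height, where a coboundary is invisible. If the class vanishes and $\Gamma$ contains a nontrivial automorphism of the first kind, then a subalgebra of finite codimension in $\n^+$ has a nonzero ideal on which a finite group acts without fixed vectors. In affine type such an ideal has finite codimension, which forces $\dim\fk<\infty$. In indefinite type it contains a free Lie algebra of rank two, and this contradicts a theorem of Bahturin--Zaicev and Linchenko on polynomial identities.

We are concerned here with existence. The description of all quantizations of a given pair is a separate question, treated by Letzter \cite{Let99,Let02} in finite type and by Lu \cite{Lu26} for Yangians. Our tensor products are completed only with respect to the deformation parameter, which covers all coideal subalgebras defined over $\C(q)$. This restriction is essential; see Remark~\ref{rem:completion}.
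\vspace{2mm}

Section~\ref{sec:prelim} collects the required facts on Kac--Moody algebras, their automorphisms and iquantum groups. Section~\ref{sec:ideals} studies subspaces of $\n^+$ normalized by all root vectors of large height. In Section~\ref{sec:main} we formulate the main theorems and prove the nonexistence statements. The parts of the proofs which concern involutions of the second kind are supplied in Section~\ref{sec:second}.

\section{Kac--Moody algebras and iquantum groups}
\label{sec:prelim}

This section fixes notation and establishes three elementary lemmas on root vectors of large height. We then recall the iquantum groups and the standard cobracket.

\subsection{Kac--Moody algebras}

Let $A=(a_{ij})_{i,j\in\I}$ be an indecomposable symmetrizable generalized Cartan matrix which is not of finite type. Let $\tg=\n^-\oplus\h\oplus\n^+$ be the complex Kac--Moody algebra of $A$, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$, simple coroots $h_i$ and root lattice $Q$; see \cite{Kac90}. Put
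\[
\fb^\pm=\h\oplus\n^\pm,\qquad \g=[\tg,\tg].
\]
Fix coprime positive integers $\epsilon_i$ such that $(\epsilon_ia_{ij})$ is symmetric. There is a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\tg$ with $(h_i,h)=\alpha_i(h)/\epsilon_i$ for $h\in\h$. The orthogonal of $\g$ in $\tg$ is the center $\fc\subset\h\cap\g$. For a subspace $\fk\subset\g$, we denote by $\fk^\perp$ its orthogonal in $\g$.

\subsection{Automorphisms of the first and second kind}

Let $G$ be the Kac--Moody group. Its adjoint image $\Ad(G)$ is generated by $\exp(t\ad e_i)$ and $\exp(t\ad f_i)$, for $i\in\I$ and $t\in\C$. The torus $\tH=\operatorname{Hom}(Q,\C^\times)$ acts by rescaling the root spaces. Let $\Aut(A)$ be the group of diagram automorphisms and $\omega$ the Chevalley involution. We extend $\Aut(A)$ to $\tg$ and choose the form so that it is $\Aut(A)$-invariant; see \cite[4.19]{KW92} and \cite[\S2.3]{RV21}. Set
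\[
\cA^+=\langle\Ad(G),\Ad(\tH),\Aut(A)\rangle,\qquad \cA=\cA^+\sqcup\cA^+\omega .
\]
The group $\cA$ acts on $\tg$ by isometries, and restriction identifies it with $\Aut(\g)$; see \cite{PK83} and \cite[4.23]{KW92}. The elements of $\cA^+$ are the automorphisms of the first kind, and those of $\cA^+\omega$ are of the second kind. For a subgroup $\Gamma\subset\cA$, we write $\Gamma^+=\Gamma\cap\cA^+$.

Let $X\subset\I$ be of finite type. Denote by $w_X$ the longest element of its Weyl group, by $m_X\in G$ the standard lift of $w_X$, and by $\rho_X^\vee$ half the sum of its positive coroots. A pair $(X,\tau)$ with $\tau\in\Aut(A)$ is \emph{admissible} if $\tau^2=\id$, $\tau$ acts on $X$ as $-w_X$, and $\alpha_j(\rho_X^\vee)\in\Z$ for all $j\notin X$ with $\tau j=j$. Such a pair defines an involution of the second kind
\begin{equation}\label{eq:thetaXtau}
\theta(X,\tau)=\Ad(s)\circ\tau\circ\omega\circ\Ad(m_X),
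\end{equation}
where $s\in\tH$ is a certain element with $s(\alpha_j)=1$ for $j\in X$. Every involution of the second kind is conjugate to some $\theta(X,\tau)$; see \cite{KW92} and \cite[Theorem~2.7]{Ko14}.

\subsection{Tails}

For $N\ge1$ we introduce the subalgebras
\[
\n^\pm_N=\bigoplus_{\hgt\alpha\ge N}\g_{\pm\alpha}\subset\n^\pm .
\]
They have finite codimension in $\n^\pm$, and the form pairs $\n_N^+$ with $\n_N^-$ nondegenerately.

\begin{lemma}\label{lem:cont}
Let $\gamma\in\cA$ and $N\ge1$. For all large $M$, we have $\gamma(\n_M^\pm)\subset\n_N^\pm$ if $\gamma$ is of the first kind, and $\gamma(\n_M^\pm)\subset\n_N^\mp$ if $\gamma$ is of the second kind.
\end{lemma}

\begin{proof}
The assertion is compatible with composition, and it is clear for $\Ad(\tH)$, $\Aut(A)$ and $\omega$. Fix $i\in\I$, and grade $\n^+$ by $\deg e_i=0$ and $\deg e_j=1$ for $j\ne i$. The component of degree one is finite-dimensional by the Serre relations, and it generates the sum of the components of positive degree. Hence all components are finite-dimensional.

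The sum of the components of degree at least $N$ therefore lies between $\n_M^+$ and $\n_N^+$ for large $M$. It is stable under $\ad e_i$ and $\ad f_i$, and so under their exponentials. The same argument applies to $\n^-$.
\end{proof}

\begin{lemma}\label{lem:gen}
For every $N\geq 1$, the Lie algebra $\g$ is generated by $\n_N^+$ and $\n_N^-$.
\end{lemma}

\begin{proof}
Let $\fl_N$ be the subalgebra which they generate. The derivations $\ad e_i$ and $\ad f_i$ send the generators of $\fl_{N+1}$ into $\fl_N$, and so they send $\fl_{N+1}$ into $\fl_N$. Thus $\fl=\bigcap_N\fl_N$ is an ideal of $\g$.

There are infinitely many real roots, so each $\fl_N\cap\h$ contains a real coroot. This decreasing sequence of finite-dimensional spaces stabilizes, and hence $\fl$ contains a real coroot $h$. Choose $i$ with $\alpha_i(h)\ne0$. Then $e_i,f_i,h_i\in\fl$. As $A$ is indecomposable, it follows that $\fl=\g$.
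\end{proof}

Let $\Gamma\subset\cA$ be finite. By a \emph{$\Gamma$-tail} we mean a $\Gamma^+$-stable subalgebra $\fm\subset\n^+$ which contains some $\n_M^+$ and satisfies $\gamma(\fm)\subset\n^-$ for all $\gamma\in\Gamma\setminus\Gamma^+$.

\begin{lemma}\label{lem:tail}
Every $\n_N^+$ contains a $\Gamma$-tail. For any $\Gamma$-tail $\fm$, the following hold.
\begin{enumerate}
\item The group $\Gamma^+$ acts faithfully on $\fm$.
\item The space $\fm^{\Gamma^+}$ is finite-dimensional if and only if $\g^\Gamma$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont}, $\bigcap_{\gamma\in\Gamma^+}\gamma(\n_{N'}^+)$ is a $\Gamma$-tail for all large $N'$.

(1) Suppose that $\gamma\in\Gamma^+$ fixes $\n_M^+$ pointwise. Let $y\in\n^-_{M'}$ with $M'$ large. Then $\gamma y-y\in\n_M^-$, and $(\gamma y-y,x)=(y,\gamma^{-1}x-x)=0$ for all $x\in\n_M^+$. Hence $\gamma y=y$. By Lemma~\ref{lem:gen}, $\gamma=1$.

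(2) The map $z\mapsto\sum_{\gamma\in\Gamma}\gamma z$ from $\fm^{\Gamma^+}$ to $\g^\Gamma$ is injective, since the $\n^+$-component of the sum is $|\Gamma^+|z$. This gives one implication.

Conversely, assume that $\fm^{\Gamma^+}$ is finite-dimensional. It then meets $\n_N^+$ trivially for large $N$. Let $\pi^+$ be the operator of averaging over $\Gamma^+$. By Lemma~\ref{lem:cont}, we have $\pi^+(\n_M^+)\subset\fm^{\Gamma^+}\cap\n_N^+=0$ for large $M$. For large $M'$, the space $\pi^+(\n^-_{M'})$ lies in $\n_M^-$. It is orthogonal to $\n_M^+$ because $\pi^+$ is self-adjoint, and so it is zero. Thus $\pi^+$ has finite rank, and its image contains $\g^\Gamma$.
\end{proof}

\subsection{Quantum groups and their coideal subalgebras}
\label{subsec:QG}

Let $U_q(\g)$ be the Drinfeld--Jimbo quantum group over $\C(q)$. It has generators $E_i,F_i,K_i^{\pm1}$ and coproduct
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad
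\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta(K_i)=K_i\otimes K_i .
\]
Put $\hbar=q-1$, and let $\bA$ be the localization of $\C[q]$ at $(\hbar)$. Let $U_\bA$ be the $\bA$-subalgebra generated by $E_i$, $F_i$, $K_i^{\pm1}$ and $(K_i-1)/\hbar$. Then $U_\bA/\hbar U_\bA\cong U(\g)$, and these generators reduce to $e_i$, $f_i$, $1$ and $\epsilon_ih_i$; see \cite[\S10]{Ko14}. A subalgebra $B\subset U_q(\g)$ \emph{specializes to} $U(\fk)$ if the image of $B_\bA=B\cap U_\bA$ in $U(\g)$ is $U(\fk)$.

We denote by $\U$ the $\hbar$-adic completion of $U_\bA$, and by $\hot$ the $\hbar$-adically completed tensor product over $\C[[\hbar]]$. A \emph{deformation of $U(\fk)$ in $\U$} is a closed subalgebra $\B\subset\U$ with $\B\cap\hbar\U=\hbar\B$ whose image in $U(\g)$ is $U(\fk)$. We call it a \emph{coideal quantization} of $\fk$ if $\Delta(\B)\subset\B\hot\U$.

Suppose that a right coideal subalgebra $B\subset U_q(\g)$ specializes to $U(\fk)$. The module $U_\bA/B_\bA$ is torsion-free, hence flat, so $\Delta(B_\bA)\subset B_\bA\otimes U_\bA$. The completion of $B_\bA$ is therefore a coideal quantization of $\fk$.

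\begin{theorem}[{\cite[\S5 and \S10]{Ko14}}]\label{thm:Kolb}
Let $(X,\tau)$ be admissible and $\fk=\g^{\theta(X,\tau)}$. For suitable parameters, the iquantum group $B_{\mathbf c,\mathbf s}$ is a right coideal subalgebra of $U_q(\g)$ which specializes to $U(\fk)$.
\end{theorem}

\subsection{The standard cobracket}

The reduction of $(\Delta-\Delta^{\mathrm{op}})/\hbar$ modulo $\hbar$ restricts to a $1$-cocycle $\delta\colon\g\to\Lambda^2\g\subset\g\otimes\g$, with
\[
\delta(e_i)=\epsilon_i(h_i\otimes e_i-e_i\otimes h_i),\qquad
\delta(f_i)=\epsilon_i(h_i\otimes f_i-f_i\otimes h_i).
\]
Using $(\cdot,\cdot)$, we view the elements of $\g\otimes\g$ as bilinear forms on $\tg$. The algebra $\g$ acts on all bilinear forms by $(y\cdot b)(x,x')=-b([y,x],x')-b(x,[y,x'])$.

Let $R$ be the skew-adjoint operator on $\tg$ which equals $\pm1$ on $\n^\pm$ and $0$ on $\h$. Put $r(x,x')=(Rx,x')$. We have the standard formula
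\begin{equation}\label{eq:delta}
\delta(y)(x,x')=(y\cdot r)(x,x')=\big(y,[Rx,x']+[x,Rx']\big)
\qquad(y\in\g,\ x,x'\in\tg).
\end{equation}
Indeed, the second equality follows from the invariance of the form. Both sides of the first are $1$-cocycles in $y$, so it suffices to compare them on the generators. Take $y=e_i$ and homogeneous $x,x'$. Both sides vanish unless one argument lies in $\h$ and the other in $\C f_i$, and both equal $\alpha_i(h)(e_i,f_i)$ at $(x,x')=(h,f_i)$. The case $y=f_i$ is the same.

\section{Ideals in the tails of $\n^+$}
\label{sec:ideals}

We show here that a nonzero subspace of $\n^+$ normalized by some $\n_N^+$ is large. The affine and indefinite types are treated separately.

\subsection{Leading terms}

Choose a total order on the group $Q$ such that $\hgt\alpha<\hgt\beta$ implies $\alpha<\beta$. The \emph{leading term} of a nonzero $x\in\n^+$ is its nonzero root component of greatest degree. For a subspace $\fa\subset\n^+$, let $\gr\fa$ be the span of the leading terms of its nonzero elements.

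A bracket of leading terms is either zero or the leading term of the bracket. Hence, if $\fa$ is normalized by $\n_N^+$, then so is $\gr\fa$. Likewise, if $\fa$ is a subalgebra, then $\gr\fa$ is a subalgebra which satisfies every multilinear identity of $\fa$. Each positive root has only finitely many positive roots below it, so $\fa$ and $\gr\fa$ have the same codimension in $\n^+$.

\subsection{Affine type}

\begin{proposition}\label{prop:affine}
Let $A$ be of affine type. A nonzero subspace $\fa\subset\n^+$ which is normalized by some $\n_N^+$ has finite codimension in $\n^+$.
\end{proposition}

\begin{proof}
Replacing $\fa$ by $\gr\fa$, we may assume that it contains a nonzero root vector $x$. The quotient $L=\g/\fc$ is a possibly twisted loop algebra \cite[Theorems~7.4 and 8.3]{Kac90}. It is a Lie algebra over a ring $\C[t^{\pm1}]$, where $t$ is homogeneous of positive height, and it is a free module with a finite homogeneous basis. We identify $\n^+$ with its image in $L$.

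A nonzero element of $\n^+$ does not commute with all the $f_i$ \cite[Lemma~1.5]{Kac90}. Applying the operators $\ad f_i$ to $x$ repeatedly, we therefore reach a nonzero multiple of some $h_j$. So the ideal generated by $[L,x]$ is all of $L$. Consequently each basis element $b$ is a finite sum of terms
\[
(\ad y_1)\cdots(\ad y_s)\,x,\qquad s\ge1,
\]
with $y_1,\dots,y_s\in L$ homogeneous.

Choose $m$ such that $t^my_j\in\n_N^+$ for all the $y_j$ which occur. Multiplying the above term by $t^k$ gives
\[
\ad\big(t^{k-(s-1)m}y_1\big)\ad(t^my_2)\cdots\ad(t^my_s)\,x,
\]
which lies in $\fa$ for all large $k$. Thus $t^kb\in\fa$ for all basis elements $b$ and all large $k$.
\end{proof}

We shall use two results on automorphisms with few fixed points. Recall that a Lie algebra is PI if it satisfies a nontrivial polynomial identity. In characteristic zero the identity can be taken to be multilinear.

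\begin{theorem}\label{thm:PI}
Let a finite group $F$ act on a complex Lie algebra $\fl$ by automorphisms.
\begin{enumerate}
\item {\rm(\cite{Kr63})} If $F$ is cyclic and $\fl^F=0$, then $\fl$ is solvable.
\item {\rm(\cite{BZ98} for solvable $F$, \cite{Li97} in general)} If $\fl^F$ is PI, then $\fl$ is PI.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cyclic}
If $A$ is of affine type and $\Gamma\subset\cA$ is finite cyclic, then $\dim\g^\Gamma=\infty$.
\end{corollary}

\begin{proof}
Otherwise, by Lemma~\ref{lem:tail}, there is a $\Gamma$-tail $\fm$ with $\fm^{\Gamma^+}=0$. It is solvable by Theorem~\ref{thm:PI}(1), so it has a nonzero abelian ideal $\fa$. By Proposition~\ref{prop:affine}, the graded abelian subalgebra $\gr\fa$ has finite codimension, and hence contains some $\n_M^+$. Then $\n_M^+$ normalizes every line in $\n_M^+$. This contradicts Proposition~\ref{prop:affine}.
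\end{proof}

\subsection{Indefinite type}

Let $A$ be of indefinite type. We need the following known facts.
\begin{itemize}
\item[(I1)] There is a positive imaginary root $\eta$ with $(\eta,\alpha_i)<0$ for all $i$. Positive integer multiples of imaginary roots are roots \cite[Theorem~5.6(c), Proposition~5.5]{Kac90}.
\item[(I2)] If $\alpha\ne\beta$ are roots with $(\alpha,\beta)<0$, then $[x,y]\ne0$ for all nonzero $x\in\g_\alpha$ and $y\in\g_\beta$ \cite[Theorem~A]{Ma21}.
\item[(I3)] If $\mu$ is a positive root with $(\mu,\mu)<0$, then $\bigoplus_{j\ge1}\g_{j\mu}$ is a free Lie algebra \cite[Corollary~11.12]{Kac90}.
\end{itemize}

\begin{proposition}\label{prop:indef}
Let $A$ be of indefinite type. A nonzero subalgebra $\fa\subset\n^+$ which is normalized by some $\n_N^+$ is not PI.
\end{proposition}

\begin{proof}
We may replace $\fa$ by $\gr\fa$. Take $0\ne x\in\fa\cap\g_\beta$. For large $k$, we have $\hgt(k\eta)>\max(N,\hgt\beta)$, and $\mu=\beta+k\eta$ satisfies $(\mu,\mu)<0$. Choose $0\neq y\in\g_{k\eta}$. As $(\beta,k\eta)<0$, (I2) shows that $u=[y,x]$ is a nonzero element of $\fa\cap\g_\mu$.

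Choose $0\ne y'\in\g_{2\mu}\subset\n_N^+$. By (I2) again, $v=[y',u]$ is a nonzero element of $\fa\cap\g_{3\mu}$. The linearly independent elements $u,v$ lie in the free Lie algebra of (I3). By the Shirshov--Witt theorem they generate a free Lie algebra of rank two. This subalgebra of $\fa$ satisfies no nontrivial identity.
\end{proof}

\section{Quantization of fixed point subalgebras}
\label{sec:main}

We now introduce two weaker notions of quantization and an obstruction common to all of them. We then state the main theorems and prove them, up to two propositions which are established in Section~\ref{sec:second}.

\subsection{Twisted coideals and quasi-coactions}

Let $\fk\subset\g$ be any Lie subalgebra. We write $\Delta_0$ for the coproduct of $U(\g)$.

\begin{definition}
A \emph{twisted coideal quantization} of $\fk$ consists of a deformation $\B$ of $U(\fk)$ in $\U$ and an element $J\in1+\hbar\,\U\hot\U$, such that $\Delta_J=J\Delta(\cdot)J^{-1}$ is coassociative and $\Delta_J(\B)\subset\B\hot\U$.
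\end{definition}

\begin{definition}\label{def:weak}
A \emph{weak quantization} of $\fk$ consists of
\begin{itemize}
\item a topologically free $\C[[\hbar]]$-algebra $\B$ with $\B/\hbar\B=U(\fk)$,
\item a homomorphism $\varrho\colon\B\to\B\hot\U$ which reduces to $\Delta_0$ modulo $\hbar$,
\item an element $\Psi\in1+\hbar\,\B\hot\U\hot\U$,
\end{itemize}
such that
\begin{equation}\label{eq:quasi}
(\varrho\otimes\id)\varrho(b)=\Psi\cdot(\id\otimes\Delta)\varrho(b)\cdot\Psi^{-1}
\qquad(b\in\B).
\end{equation}
\end{definition}

We impose no counit or pentagon axiom. Hence every quasi-coaction in the sense of \cite{En07,DNTY23} which deforms $(\Delta_0,1)$ is a weak quantization. A coideal quantization is a twisted one with $J=1$. A twisted coideal quantization is a weak one, with $\varrho=\Delta_J|_\B$ and $\Psi=1\otimes J$.

\subsection{The first order obstruction}

Projecting $\delta|_\fk$, we obtain a $1$-cocycle
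\[
\delta_\fk\colon\fk\longrightarrow\Lambda^2(\g/\fk).
\]
The subalgebra $\fk$ is called \emph{coisotropic} if $\delta_\fk=0$.

\begin{lemma}\label{lem:obstruction}
If $\fk$ has a weak quantization, then $\delta_\fk$ is a coboundary. If $\fk$ has a coideal quantization, then $\fk$ is coisotropic.
\end{lemma}

\begin{proof}
Choose $\C[[\hbar]]$-linear identifications $\B=U(\fk)[[\hbar]]$ and $\U=U(\g)[[\hbar]]$ which preserve the units and are the identity modulo $\hbar$. Modulo $\hbar^2$, write
\[
\varrho=\Delta_0+\hbar\varrho_1,\qquad\Delta=\Delta_0+\hbar\Delta_1,\qquad\Psi=1+\hbar\Psi_1 .
\]
Then $\varrho_1(1)=0$, $\Delta_1(1)=0$, and $\delta=\Delta_1-\Delta_1^{\mathrm{op}}$ on $\g$. For $y\in\fk$, the coefficient of $\hbar$ in \eqref{eq:quasi} reads
\begin{equation}\label{eq:order1}
\varrho_1(y)\otimes1+(\Delta_0\otimes\id)\varrho_1(y)
=1\otimes\Delta_1(y)+(\id\otimes\Delta_0)\varrho_1(y)-y\cdot\Psi_1,
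\end{equation}
where $y$ acts on $\Psi_1$ by the diagonal adjoint action.

Let $\varepsilon$ be the counit of $U(\fk)$. Define $\pi\colon U(\g)\to\g/\fk$ by composing the inverse of the symmetrization map $S(\g)\to U(\g)$, the projection to $S^1(\g)$, and the quotient map. Both $\varepsilon$ and $\pi$ are equivariant for the adjoint action of $\fk$, and $\pi(U(\fk))=0$.

Apply $\varepsilon\otimes\pi\otimes\pi$ to \eqref{eq:order1} and subtract the flip of the result. The first term on the left is killed because its third factor is $1$. The second is killed because its middle factor lies in $U(\fk)$. The term $(\id\otimes\Delta_0)\varrho_1(y)$ cancels, since $\Delta_0$ is cocommutative. What remains is
\[
\delta_\fk(y)=y\cdot f,
\]
where $f$ is $(\varepsilon\otimes\pi\otimes\pi)(\Psi_1)$ minus its flip. If $\Psi=1$, then $f=0$.
\end{proof}

\begin{lemma}\label{lem:key}
If $\delta_\fk$ is a coboundary, then $\fk^\perp\cap\n_N^+$ is a subalgebra for all large $N$.
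\end{lemma}

\begin{proof}
There is $f\in\Lambda^2\g$ such that $\delta(y)-y\cdot f\in\fk\otimes\g+\g\otimes\fk$ for all $y\in\fk$. In particular, the forms $\delta(y)$ and $y\cdot f$ agree on $\fk^\perp\times\fk^\perp$.

The tensor $f$ involves only finitely many root spaces. For large $N$, the form $f$ therefore vanishes as soon as one of its arguments lies in $\n_N^+$. Let $x,x'\in\fk^\perp\cap\n_N^+$ and $y\in\fk$. By \eqref{eq:delta},
\[
2\,(y,[x,x'])=\delta(y)(x,x')=-f([y,x],x')-f(x,[y,x'])=0 .
\]
Hence $[x,x']\in\fk^\perp$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\Aut(\g)$ be a finite group and $\fk=\g^\Gamma$. If $A$ is of affine type, assume that $\dim\fk=\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] The group $\Gamma$ is trivial or is generated by an involution of the second kind.
\item[(b)] The subalgebra $\fk$ has a twisted coideal quantization.
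\item[(c)] The subalgebra $\fk$ has a weak quantization.
\item[(d)] The class of $\delta_\fk$ in $H^1(\fk,\Lambda^2(\g/\fk))$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
For trivial $\Gamma$, (b) holds with $\B=\U$. The rest of (a)$\Rightarrow$(b) is Proposition~\ref{prop:exist} below. We have already observed that (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is Lemma~\ref{lem:obstruction}.

Assume (d). Condition (a) says that $\Gamma^+=1$, so suppose that $\Gamma^+\ne1$. Take $N$ as in Lemma~\ref{lem:key} and a $\Gamma$-tail $\fm\subset\n_N^+$. Let $\pi^+$ be the operator of averaging over $\Gamma^+$, and write
\begin{equation}\label{eq:split}
\fm=\fm^{\Gamma^+}\oplus\fa,\qquad\fa=\fm\cap\ker\pi^+ .
\end{equation}
By Lemma~\ref{lem:tail}(1), $\fa\ne0$. We have $\fa\subset\fk^\perp$, because $\pi^+$ is self-adjoint and fixes $\fk$.

We claim that $\fa$ is an ideal of $\fm$. Clearly $[\fm^{\Gamma^+},\fa]\subset\fa$. Let $x,x'\in\fa$, and put
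\[
z=\sum_{\gamma\in\Gamma}\gamma[x,x'] .
\]
By Lemma~\ref{lem:key}, $[x,x']\in\fk^\perp$. For every $y\in\g$ it follows that
\[
(z,y)=\Big([x,x'],\sum_{\gamma\in\Gamma}\gamma^{-1}y\Big)=0 .
\]
Thus $z\in\fc\subset\h$. On the other hand, the terms of $z$ with $\gamma\in\Gamma^+$ lie in $\n^+$, and the remaining terms lie in $\n^-$. The $\n^+$-component of $z$ is therefore $|\Gamma^+|\,\pi^+[x,x']$, and it must vanish. So $[x,x']\in\fa$, which proves the claim.

In particular, $\fa$ is a nonzero subalgebra of $\n^+$ normalized by some $\n_M^+$.

\underline{Case (1): $A$ is of affine type}. By Proposition~\ref{prop:affine}, $\fa$ has finite codimension. So $\fm^{\Gamma^+}$ is finite-dimensional by \eqref{eq:split}. Lemma~\ref{lem:tail}(2) now gives $\dim\fk<\infty$, contrary to the assumption.

\underline{Case (2): $A$ is of indefinite type}. The group $\Gamma^+$ acts on the Lie algebra $\fa$, and $\fa^{\Gamma^+}=0$. By Theorem~\ref{thm:PI}(2), $\fa$ is PI. This contradicts Proposition~\ref{prop:indef}.

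Hence $\Gamma^+=1$.
\end{proof}

\begin{corollary}\label{cor:first}
Let $\theta$ be an involution of $\g$ of the first kind, or an automorphism of finite order at least $3$. Then $\g^\theta$ has no weak quantization. In particular, no right coideal subalgebra of $U_q(\g)$ specializes to $U(\g^\theta)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\Gamma=\langle\theta\rangle$, using Corollary~\ref{cor:cyclic} and \S\ref{subsec:QG}.
\end{proof}

\begin{remark}
The hypothesis $\dim\fk=\infty$ is needed for noncyclic groups in affine type. The Klein four-group in $PGL_2(\C)$ acts on $\widehat{\mathfrak{sl}}_2$ by automorphisms of the first kind. Its fixed point subalgebra is $\fc$, which is quantized by a Hopf subalgebra of $\U$.
\end{remark}

If the coproduct is not conjugated, then the position of the involution is also determined.

\begin{theorem}\label{thm:strict}
Let $\Gamma\ne1$ and $\fk$ be as in Theorem~\ref{thm:main}. The following are equivalent.
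\begin{enumerate}
\item[(a)] The group $\Gamma$ is generated by $\Ad(\chi)\,\theta(X,\tau)\Ad(\chi)^{-1}$, for some admissible pair $(X,\tau)$ and some $\chi\in\tH$.
\item[(b)] Some right coideal subalgebra of $U_q(\g)$ specializes to $U(\fk)$.
\item[(c)] The subalgebra $\fk$ has a coideal quantization in $\U$.
\item[(d)] The subalgebra $\fk$ is coisotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\tH$ acts on $U_q(\g)$ by Hopf algebra automorphisms preserving $U_\bA$. So (a)$\Rightarrow$(b) follows from Theorem~\ref{thm:Kolb}. The implication (b)$\Rightarrow$(c) was explained in \S\ref{subsec:QG}, and (c)$\Rightarrow$(d) is Lemma~\ref{lem:obstruction}. If (d) holds, then $\Gamma$ is generated by an involution of the second kind, by Theorem~\ref{thm:main}. Proposition~\ref{prop:position} below then gives (a).
\end{proof}

\subsection{Graded subalgebras in affine type}

Let $A$ be of affine type. Choose integers $s_i\ge0$, not all zero, and define a grading $\g=\bigoplus_{j\in\Z}\g(j)$ by $\deg e_i=s_i=-\deg f_i$. All its components are finite-dimensional.

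\begin{theorem}\label{thm:affine}
Let $\fk=\bigoplus_j\fk(j)$ be a proper, infinite-dimensional, graded subalgebra of the affine algebra $\g$. Assume that the form pairs $\fk(j)$ and $\fk(-j)$ nondegenerately for all $j\ne0$. Then $\fk$ has no weak quantization.
\end{theorem}

\begin{proof}
The space $\fk^\perp$ is graded, and $\g(j)=\fk(j)\oplus\fk^\perp(j)$ for $j\ne0$. Suppose that $\fk$ has a weak quantization, and take $N$ as in Lemma~\ref{lem:key}. For large $M$, the subalgebra $\fm=\bigoplus_{j\ge M}\g(j)$ lies in $\n_N^+$ and contains some $\n_{N'}^+$. Then $\fa=\fk^\perp\cap\fm$ is a subalgebra normalized by $\fk\cap\fm$, so it is an ideal of $\fm$.

If $\fa=0$, then $\fk(j)=\g(j)$ for $j\ge M$. Comparing dimensions, the same holds for $j\le-M$. Lemma~\ref{lem:gen} gives $\fk=\g$.

If $\fa\ne0$, then Proposition~\ref{prop:affine} shows that $\fk(j)=0$ for large $j$, and so $\fk(-j)=0$ as well. Thus $\dim\fk<\infty$. Both conclusions contradict the hypotheses.
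\end{proof}

\begin{example}
Let $\g=\mathring\g[t^{\pm1}]\oplus\fc$ be untwisted, graded by the degree in $t$. Theorem~\ref{thm:affine} applies to $\fl[t^{\pm1}]\oplus\fc$ for every proper nonzero subalgebra $\fl\subset\mathring\g$ on which the Killing form of $\mathring\g$ is nondegenerate. This includes the proper conformal embeddings, the affinizations of proper Levi subalgebras, and the homogeneous Heisenberg subalgebra.
\end{example}

\begin{remark}\label{rem:completion}
Our results make no claim about tensor products completed along the root grading. For example, the Drinfeld currents attached to a subdiagram of $\mathring\g$, together with all Cartan currents, generate a topological Hopf subalgebra for Drinfeld's new coproduct. That coproduct takes values in a larger completion than $\U\hot\U$.
\end{remark}

\section{Involutions of the second kind}
\label{sec:second}

It remains to prove the two propositions quoted in Section~\ref{sec:main}. Throughout this section, $\theta\in\cA$ is an involution of the second kind. We write $\tg=\tk\oplus\tp$ and $\g=\fk\oplus\fp$ for the decompositions into its $(+1)$- and $(-1)$-eigenspaces.

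\subsection{Existence of twisted coideal quantizations}

\begin{lemma}\label{lem:lift}
Every $\gamma\in\cA^+$ is the reduction of an algebra automorphism $\varphi$ of $\U$ such that
\begin{equation}\label{eq:lift}
(\varphi\otimes\varphi)\circ\Delta\circ\varphi^{-1}=J\Delta(\cdot)J^{-1}
\end{equation}
for some $J\in1+\hbar\,\U\hot\U$.
\end{lemma}

\begin{proof}
If $(\varphi,J)$ and $(\varphi',J')$ satisfy \eqref{eq:lift}, then so does $(\varphi\varphi',(\varphi\otimes\varphi)(J')J)$. The elements of $\Ad(\tH)$ and $\Aut(A)$ lift to Hopf algebra automorphisms. It remains to consider $\exp(t\ad e_i)$, the case of $f_i$ being identical.

In this proof, $\ad$ denotes the ordinary commutator. Since $\ad e_i$ is locally nilpotent on $U(\g)$, induction on $k$ shows that $\ad E_i$ is locally nilpotent on $\U/\hbar^k\U$. Hence $\varphi_t=\exp(t\ad E_i)$ is an automorphism of $\U$. Modulo each $\hbar^k$, its value on a given element is a polynomial in $t$.

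Put $E=E_i\otimes1+1\otimes E_i$, and write $\Delta(E_i)=E+\hbar Y$. The same argument defines the exponentials of $t\ad E$ and $t\ad\Delta(E_i)$ on $\U\hot\U$. Set
\[
\Theta_t=\exp(t\ad E)\exp(-t\ad\Delta(E_i)),\qquad Y_t=\exp(t\ad E)(Y).
\]
Then
\[
(\varphi_t\otimes\varphi_t)\Delta\varphi_t^{-1}=\Theta_t\Delta,
\qquad
\frac{d}{dt}\Theta_t=-\hbar\ad(Y_t)\,\Theta_t .
\]
Integrating order by order in $\hbar$, we find a solution $J_t\in1+\hbar\,\U\hot\U$ of
\[
\frac{d}{dt}J_t=-\hbar\,Y_tJ_t,\qquad J_0=1,
\]
which is polynomial in $t$ modulo each $\hbar^k$. Conjugation by $J_t$ satisfies the same differential equation and initial condition as $\Theta_t$. The two therefore agree modulo every power of $\hbar$.
\end{proof}

\begin{proposition}\label{prop:exist}
The subalgebra $\fk=\g^\theta$ has a twisted coideal quantization.
\end{proposition}

\begin{proof}
We have $\theta=\gamma\theta_0\gamma^{-1}$ for some $\theta_0=\theta(X,\tau)$ and $\gamma\in\cA$. Replacing $\gamma$ by $\gamma\theta_0$ if necessary, we may assume that $\gamma\in\cA^+$. Let $\B_0$ be a coideal quantization of $\g^{\theta_0}$, which exists by Theorem~\ref{thm:Kolb}. Let $(\varphi,J)$ be as in Lemma~\ref{lem:lift}. Then $\B=\varphi(\B_0)$ is a deformation of $U(\fk)$ in $\U$. By \eqref{eq:lift}, $\Delta_J$ is coassociative and $\Delta_J(\B)\subset\B\hot\U$.
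\end{proof}

\subsection{Coisotropic involutions preserve $\h$}

In the rest of the paper we assume that $\fk$ is coisotropic.

\begin{lemma}\label{lem:Rp}
We have $R(\fp)\subset\fk$ and $R(\tp)\subset\tk+\fc$. Consequently $\n^+\cap\theta\n^+\subset\fk$.
\end{lemma}

\begin{proof}
Let $D\colon\tp\to\tp$ be the composition of $R$ with the projection along $\tk$. It is skew-adjoint, and $(Dx,x')=r(x,x')$ for $x,x'\in\tp$. For $y\in\fk$, the form $\delta(y)=y\cdot r$ vanishes on $\tp\times\tp$, as $\fk$ is coisotropic. The form $(\cdot,\cdot)$ is nondegenerate on $\tp$, so $D$ commutes with $\ad\fk$. Since $[\fp,\fp]\subset\fk$, it follows that
\[
\fl=\fk\oplus(\fp\cap\ker D)
\]
is a subalgebra of $\g$.

By Lemma~\ref{lem:cont}, $\theta(\n_N^\pm)\subset\n^\mp$ for large $N$. For $y\in\n_N^\pm$ we then have
\[
R(y-\theta y)=\pm(y+\theta y)\in\fk .
\]
Hence $D(y-\theta y)=0$ and $y\in\fl$. Lemma~\ref{lem:gen} gives $\fl=\g$, that is, $D(\fp)=0$. By skew-adjointness, $D(\tp)$ is orthogonal to $\fp$. It is also orthogonal to $\fk$, so $D(\tp)\subset\fc$. This proves the first assertion.

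If $x\in\fp\cap\n^+$, then $x=Rx\in\fk$, so $x=0$. The space $\n^+\cap\theta\n^+$ is $\theta$-stable and meets $\fp$ trivially. It therefore lies in $\fk$.
\end{proof}

\begin{lemma}\label{lem:Cartan}
We have $\theta(\h)=\h$.
\end{lemma}

\begin{proof}
Put
\[
\fs=\fb^+\cap\theta\fb^+,\qquad\fu=\n^+\cap\theta\n^+,\qquad\fa=\fs\cap\tp .
\]
There is $g\in G$ with $\theta\fb^+=\Ad(g)\fb^-$ and $\theta\n^+=\Ad(g)\n^-$. By the Birkhoff decomposition \cite{PK83}, we can take $g=u\dot w$, where $u$ lies in the positive unipotent subgroup and $\dot w$ lifts an element of the Weyl group. Set $\h_1=\Ad(u)\h$. Then $\n^+$ is the sum of the positive root spaces for $\h_1$, and $\fu$ is a sum of finitely many of them. Moreover,
\[
\fs=\h_1\oplus\fu,\qquad\fs\cap\n^+=\fu .
\]
The algebra $\fs$ is $\theta$-stable, and $\theta$ fixes $\fu$ pointwise by Lemma~\ref{lem:Rp}.

\underline{Step (1): $\fa\subset\h_1$, and $\theta\h_1=\h_1$}. We have $[\fa,\fu]\subset\tp\cap\fu=0$. Let $x\in\fa$, and write $x=a+m$ with $a\in\h_1$ and $m\in\fu$. The centralizer of $\fu$ in $\fs$ is $\h_1$-stable, so it contains the zero weight component $a$ of $x$. Thus $a$ is central in $\fs$, and so is $\theta a=-a-2m$. It follows that $m$ commutes with $\h_1$, whence $m=0$. So $\fa\subset\h_1$.

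For any $b\in\h_1$ we have $b-\theta b\in\fa\subset\h_1$. Hence $\h_1$ is $\theta$-stable, and $\h_1\cap\tp=\fa$.

\underline{Step (2): $\fa\subset\h$}. Let $x\in\fa$, and write $x=h+e$ with $h\in\h$ and $e\in\n^+$. By Lemma~\ref{lem:Rp}, $e=Rx\in\tk+\fc$, so $\theta e\in e+\fc\subset\fb^+$. Thus $e\in\fs\cap\n^+=\fu$, and $e$ commutes with $x$.

Now $x$ and $h$ are commuting $\ad$-diagonalizable elements, so $\ad e$ is diagonalizable. It has no nonzero eigenvalue, since it strictly raises heights. Hence $e$ is central, and $e=0$.

\underline{Step (3)}. Let $\mathfrak z$ be the centralizer of $\fa$ in $\tg$. It is the sum of $\h_1$ and the $\h_1$-root spaces of those roots $\alpha$ which vanish on $\fa$. Such a root is fixed by $\theta$. If $\alpha$ is positive, its root space lies in $\fu\subset\fk$. As $\theta$ preserves the form, it also fixes the root space of $-\alpha$ pointwise. Hence $\mathfrak z=\fa\oplus(\mathfrak z\cap\tk)$.

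By Step (2), $\fa\subset\h\subset\mathfrak z$. Therefore $\h=\fa\oplus(\h\cap\tk)$, which is $\theta$-stable.
\end{proof}

\subsection{Identification with $\theta(X,\tau)$}

The last step is the usual passage to a Satake diagram; cf.\ \cite[Appendix~A]{Ko14}. We include it in order to control the conjugating element.

\begin{proposition}\label{prop:position}
If $\g^\theta$ is coisotropic, then $\theta=\Ad(\chi)\,\theta(X,\tau)\Ad(\chi)^{-1}$ for some admissible pair $(X,\tau)$ and some $\chi\in\tH$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Cartan}, $\theta$ permutes the roots. Let $X=\{i\in\I\mid\theta\alpha_i>0\}$. For $i\in X$ we have $e_i\in\n^+\cap\theta\n^+$. By Lemma~\ref{lem:Rp}, $\theta$ fixes $e_i$, and then also $\alpha_i$ and $f_i$. Since $\n^+\cap\theta\n^+$ is finite-dimensional, $X$ is of finite type.

Let $Q_X$ be the lattice spanned by the $\alpha_i$ with $i\in X$. For $j\notin X$, the root $\theta\alpha_j$ is negative and does not lie in $Q_X$. Hence $\theta$ sends every positive root outside $Q_X$ to a negative root. It follows that $\tau=-\theta w_X$ preserves the positive roots, so it is induced by a diagram automorphism. As $\theta$ fixes $Q_X$ pointwise, it commutes with $w_X$. Thus $\tau^2=\id$, and $\tau$ acts on $X$ as $-w_X$.

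The automorphisms $\theta$ and $\sigma=\tau\circ\omega\circ\Ad(m_X)$ act in the same way on the roots. So $\theta=\Ad(y)\sigma$ for some $y\in\tH$. By \cite[Proposition~2.2]{Ko14}, $\sigma$ fixes $e_i$ and $f_i$ for $i\in X$, and $\sigma^2$ acts on $\g_\alpha$ by $(-1)^{\alpha(2\rho_X^\vee)}$. Hence $y$ is trivial on $Q_X$. For $j\notin X$ we have $\theta\alpha_j\equiv-\alpha_{\tau j}$ modulo $Q_X$, so the relation $\theta^2=\id$ gives
\begin{equation}\label{eq:y}
y(\alpha_j)=(-1)^{\alpha_j(2\rho_X^\vee)}\,y(\alpha_{\tau j}).
\end{equation}
Taking $j=\tau j$ shows that $(X,\tau)$ is admissible.

The element $s$ in \eqref{eq:thetaXtau} also satisfies \eqref{eq:y}. Therefore $ys^{-1}$ is $\tau$-invariant and trivial on $Q_X$. Choose a square root $\chi\in\tH$ of $ys^{-1}$ with the same two properties. Then $\sigma\Ad(\chi)^{-1}=\Ad(\chi)\sigma$, and so
\[
\Ad(\chi)\,\theta(X,\tau)\Ad(\chi)^{-1}=\Ad(\chi^2s)\,\sigma=\theta .\qedhere
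\]
\end{proof}

With Propositions~\ref{prop:exist} and \ref{prop:position}, Theorems~\ref{thm:main} and \ref{thm:strict} are fully proved.

\end{document}
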